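\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\ttimes}{\mathbin{\widetilde{\times}}}
\newcommand{\cut}{\mathbin{|}}
\DeclareMathOperator{\id}{id}

\title[A short proof of Laudenbach--Po\'enaru]{A short proof of the non-orientable Laudenbach--Po\'enaru theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that every diffeomorphism of the boundary of a 4-dimensional 1-handlebody extends over the handlebody. This is due to Laudenbach--Po\'enaru in the orientable case and to Miller--Naylor in the non-orientable case; our argument does not distinguish between the two. We span the images of the belt spheres by 3-balls in a single step, without first simplifying their position. Beyond basic differential topology, we use only the Schoenflies theorem in $S^2$ and $S^3$ and the equalities $\Gamma_3=\Gamma_4=0$.
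\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give a direct proof of the following theorem. Here a handlebody is a compact smooth manifold built from 0- and 1-handles.

\begin{mainthm}
Let $Y$ and $Y'$ be 4-dimensional handlebodies, orientable or not. Every diffeomorphism $h:\partial Y\to\partial Y'$ extends to a diffeomorphism $H:Y\to Y'$. In particular, every diffeomorphism of $\#_pS^2\ttimes S^1$ extends over $\natural_pB^3\ttimes S^1$.
\end{mainthm}

The orientable case was proved by Laudenbach and Po\'enaru \cite{LP}. The non-orientable case is the main theorem of Miller and Naylor \cite[Theorem 3.1]{MN}, who use it to describe closed non-orientable 4-manifolds by Kirby diagrams and trisection diagrams. (See C\'esar de S\'a \cite{CdS} for earlier work on such link diagrams.) The arguments we know share one feature: before extending $h$, they improve the position of some surface in the boundary.
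\begin{enumerate}
\item The proofs in \cite{LP,MN} realize automorphisms of a free group by diffeomorphisms and then analyze the action of $h$ on $\pi_2$. Laudenbach's theorem that homotopic 2-spheres are isotopic \cite{Lau} lets them return the belt spheres to their original position.
\item Moussard \cite{Mou} isotopes $h$ to preserve a Heegaard surface. This rests on the uniqueness up to isotopy of the minimal genus splitting of $\#_pS^2\times S^1$, due to Carvalho--Oertel \cite{CO} and reproved by Hensel--Schultens \cite{HS} using a strong Haken theorem.
\item Meier and Scott \cite{MS} prove an equivariant version of the theorem, and obtain a new proof of the original one by taking the trivial group. They use an innermost circle argument to reduce to comparing \emph{disjoint} systems of spheres.
\end{enumerate}
The last two papers treat orientable handlebodies, as does \cite[Section 4]{Liu}.

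We show that no such improvement is needed. Any system of 2-spheres transverse to the belt spheres can be filled in exactly where it lies. We span the circles of intersection by disks in the cocores, and we span the resulting capped-off spheres by 3-balls in the 0-handles. This cuts each handle into smaller handles of the same index, so both the filling and its complement are handlebodies. We then recognize them as balls by looking at their boundaries. There is no sequence of surgeries or handle slides, no Heegaard splitting, and no use of $\pi_2$ or of the orientation double cover.

The closest earlier work is \cite{MS}, and we borrow its outline: span one system of spheres by 3-balls in both handlebodies, recognize the complementary pieces from their boundaries, and extend one handle at a time. The case of Proposition \ref{prop:span} below in which the spheres miss the cocores is essentially contained there. Cutting one sphere system into planar pieces along another is also standard; see for instance \cite{Hat95}. Our contribution is to carry out the spanning construction for spheres that \emph{do} meet the cocores, which makes the reduction to disjoint systems unnecessary.

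\subsection*{Organization}
There are two further sections.
\begin{enumerate}
\item[\S\ref{sec:background}:] We fix conventions and state the two classical theorems that we quote.
\item[\S\ref{sec:proof}:] We prove Theorem \ref{thm:main}, and recall how it applies to Kirby diagrams and trisection diagrams.
\end{enumerate}

\section{Background: balls and handlebodies}\label{sec:background}

All manifolds and maps are smooth, and all manifolds are compact. They need not be connected or orientable. A properly embedded submanifold is understood to be transverse to the boundary. We freely use the existence and uniqueness of collars and tubular neighborhoods, the disk theorem, and the straightening of corners \cite{Hirsch,Wall}.

\begin{notation}
If $F\subset W$ is a properly embedded two-sided hypersurface with tubular neighborhood $F\times[-1,1]$, we write
\[W\cut F:=W\setminus\big(F\times(-1,1)\big)\]
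for $W$ \emph{cut along} $F$. Up to diffeomorphism, this does not depend on the neighborhood. An \emph{$n$-ball} is a manifold that is diffeomorphic to $B^n$ once its corners are straightened.
\end{notation}

\begin{definition}
An $n$-dimensional \emph{handlebody} is a manifold $W$ obtained by attaching 1-handles to a disjoint union of $n$-balls. The union $A$ of the cocores of the 1-handles is a disjoint union of properly embedded $(n-1)$-balls, and the components of $\partial A$ are the \emph{belt spheres}. Thus the 1-handles form $A\times[-1,1]$ and the 0-handles form $W\cut A$.
\end{definition}

We will quote two theorems, both of which concern a single ball.

\begin{theorem}[Schoenflies, Alexander \cite{Alex}; see {\cite[Theorem 1.1]{HatNotes}}]\label{thm:schoenflies}
For $n=3,4$, every embedded $(n-2)$-sphere in $S^{n-1}$ bounds an embedded $(n-1)$-ball in $S^{n-1}$.
\end{theorem}

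By the disk theorem, such a sphere is ambiently isotopic to the equator. Extending the isotopy over a collar gives a diffeomorphism of $B^n$ that takes the sphere to the equator.

\begin{theorem}[Smale \cite{Smale} and Munkres \cite{Mun} for $n=3$; Cerf \cite{Cerf} for $n=4$]\label{thm:gamma}
For $n=3,4$, every diffeomorphism of $S^{n-1}$ extends to a diffeomorphism of $B^n$.
\end{theorem}

This is the statement $\Gamma_3=\Gamma_4=0$; it includes orientation-reversing maps, since reflections extend. By uniqueness of collars, the extension can be chosen to agree near $S^{n-1}$ with any extension already given on a collar. We always choose it this way, so that maps defined piece by piece are smooth. Cerf's theorem is the case $Y=Y'=B^4$ of Theorem \ref{thm:main}, and it is an input to each of \cite{LP,MN,Mou,MS} as well.

\section{A direct proof of Laudenbach--Po\'enaru}\label{sec:proof}

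In this section, we prove the extension theorem.

\begin{theorem}\label{thm:main}
Let $Y$ and $Y'$ be 4-dimensional handlebodies, orientable or not. Every diffeomorphism $h:\partial Y\to\partial Y'$ extends to a diffeomorphism $H:Y\to Y'$. In particular, every diffeomorphism of $\#_pS^2\ttimes S^1$ extends over $\natural_pB^3\ttimes S^1$.
\end{theorem}

The plan is to find 3-balls in $Y'$ to which we can send the cocores of $Y$. We start with two elementary lemmas. Each will be used once with $n=3$ and once with $n=4$.

\begin{lemma}\label{lem:cut}
Let $W$ be a disjoint union of $n$-balls, with $n=3$ or $4$, and let $F\subset\partial W$ be a disjoint union of $(n-2)$-spheres. Then $F$ bounds a disjoint union $G$ of properly embedded $(n-1)$-balls such that $W\cut G$ is a disjoint union of $n$-balls.
\end{lemma}

\begin{proof}
We induct on the number of components of $F$; the empty case is trivial. By Theorem \ref{thm:schoenflies}, we may regard one component $F_0$ as the equator of a component $B^n$ of $W$. Let $G_0$ be the flat ball that it bounds, and cut along $G_0$ using a neighborhood thin enough to miss $F\setminus F_0$. Then $W\cut G_0$ is again a disjoint union of $n$-balls, with $F\setminus F_0$ in its boundary. Apply the inductive hypothesis there, and add $G_0$ to the resulting balls.
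\end{proof}

\begin{lemma}\label{lem:recognize}
Let $W$ be a handlebody of dimension $n\geq3$. If every component of $\partial W$ is an $(n-1)$-sphere, then $W$ is a disjoint union of $n$-balls.
\end{lemma}

\begin{proof}
We may assume that $W$ is connected. Two 0-handles joined by a 1-handle form a ball, so we may also assume that there is only one 0-handle. Suppose that a 1-handle remains. Since $n\geq 3$, the complement of the feet of the 1-handles in the boundary of the 0-handle is connected. Hence some loop in $\partial W$ runs over this 1-handle exactly once, meeting its belt sphere transversely in one point. This loop is nonzero in $H_1(\partial W;\mathbb{Z}/2)=0$, a contradiction.
\end{proof}

The next proposition is the heart of the argument.

\begin{proposition}\label{prop:span}
Let $Y$ be a 4-dimensional handlebody, and let $S\subset\partial Y$ be any disjoint union of 2-spheres. Then $S$ bounds a disjoint union $\Delta$ of properly embedded 3-balls such that $Y\cut\Delta$ is a handlebody.
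\end{proposition}

\begin{proof}
Let $A$ be the union of the cocores of $Y$, perturbed so that $\partial A$ is transverse to $S$. Then $C:=S\cap\partial A$ is a disjoint union of circles. Choose a tubular neighborhood $A\times[-2,2]$ that meets $S$ in $C\times[-2,2]$. We take $A\times[-1,1]$ as the 1-handles, so that $Z:=Y\setminus(A\times(-1,1))$ is a disjoint union of 4-balls.

\vspace{2mm}
\noindent\textbf{Step 1: the 1-handles.}
By Lemma \ref{lem:cut} with $n=3$, the circles $C$ bound a disjoint union $D\subset A$ of properly embedded disks such that $A\cut D$ is a disjoint union of 3-balls.

\vspace{2mm}
\noindent\textbf{Step 2: the 0-handles.}
Consider the closed embedded surface
\[\widehat S:=(S\cap Z)\cup\big(D\times\{-1,1\}\big)\subset\partial Z.\]
Each component of $S\cap Z$ is a subsurface of a 2-sphere, and each of its boundary circles has been capped off by a separate disk. Therefore $\widehat S$ is a disjoint union of 2-spheres. Near the faces $A\times\{\pm1\}$ of $Z$, it is the boundary of the product
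\[P:=D\times\big((-2,-1]\cup[1,2)\big),\]
so it becomes smooth when the corners of $Z$ are straightened.

By Lemma \ref{lem:cut} with $n=4$, the spheres $\widehat S$ bound a disjoint union $E\subset Z$ of properly embedded 3-balls such that $Z\cut E$ is a disjoint union of 4-balls. By uniqueness of collars, we may take $E$ to agree with $P$ near the faces $A\times\{\pm1\}$.

\vspace{2mm}
\noindent\textbf{Step 3: assembling the pieces.}
Set
\[\Delta:=E\cup\big(D\times[-1,1]\big).\]
This is a smooth, properly embedded 3-manifold in $Y$, with boundary
\[\partial\Delta=(S\cap Z)\cup\big(C\times[-1,1]\big)=S.\]
It is a handlebody, with 0-handles $E$ and 1-handles $D\times[-1,1]$. Since its boundary consists of 2-spheres, Lemma \ref{lem:recognize} shows that $\Delta$ is a disjoint union of 3-balls.

Finally, cut along $\Delta$, using a thin tubular neighborhood that is a product with $[-1,1]$ inside $A\times[-1,1]$. We obtain
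\[Y\cut\Delta=(Z\cut E)\cup\big((A\cut D)\times[-1,1]\big),\]
where the two parts meet along $(A\cut D)\times\{-1,1\}$. The first part consists of 4-balls by Step 2, and the second consists of 1-handles by Step 1. Thus $Y\cut\Delta$ is a handlebody.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A$ be the union of the cocores of $Y$. Apply Proposition \ref{prop:span} to the spheres $h(\partial A)\subset\partial Y'$. We obtain a disjoint union of 3-balls $\Delta\subset Y'$ such that $\partial\Delta=h(\partial A)$ and $Y'\cut\Delta$ is a handlebody.

We first extend $h$ over the 1-handles. By Theorem \ref{thm:gamma} with $n=3$, the map $h|_{\partial A}$ extends to a diffeomorphism $g:A\to\Delta$. The image under $h$ of $\partial A\times[-1,1]$ is a parametrized tubular neighborhood of $\partial\Delta$ in $\partial Y'$. Extend it to a tubular neighborhood $\Delta\times[-1,1]$ of $\Delta$ in $Y'$ \cite[Chapter 4, \S6]{Hirsch}. In these coordinates $h(x,t)=(g(x),t)$ for $x\in\partial A$, so we may extend $h$ by
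\[g\times\id:A\times[-1,1]\to\Delta\times[-1,1].\]

The map defined so far restricts to a diffeomorphism
\[f:\partial(Y\cut A)\to\partial(Y'\cut\Delta).\]
Since $Y\cut A$ is a disjoint union of 4-balls, the boundary of the handlebody $Y'\cut\Delta$ consists of 3-spheres. By Lemma \ref{lem:recognize}, $Y'\cut\Delta$ is a disjoint union of 4-balls too. By Theorem \ref{thm:gamma} with $n=4$, applied to one ball at a time, $f$ extends to a diffeomorphism $Y\cut A\to Y'\cut\Delta$. Together with $g\times\id$, this is the required diffeomorphism $H$.
\end{proof}

\begin{remark}
Counting handles shows why the position of the spheres does not matter. Suppose that $Y$ has one 0-handle and $p$ 1-handles, that $S$ has $s$ components, and that $C$ has $c$ components. Then $\widehat S$ consists of $s+c$ spheres, so the proof of Proposition \ref{prop:span} builds $Y\cut\Delta$ from $1+s+c$ handles of index 0 and $p+c$ handles of index 1. Each circle of intersection costs only one extra handle of each index. When $S$ is the image of the $p$ belt spheres under a diffeomorphism, the $1+p+c$ handles of index 0 are joined in a tree.
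\end{remark}

\begin{remark}
The longer argument in \cite{MN} also gives information about the isotopy class of $h$, which is used there to study diffeomorphisms homotopic to the identity. Our proof produces only the extension.
\end{remark}

\subsection{Kirby diagrams and trisection diagrams}

The diagrammatic applications in \cite{MN} use Theorem \ref{thm:main} in the following form.

\begin{corollary}\label{cor:fill}
Let $X=M\cup Y$ and $X'=M\cup Y'$ be closed 4-manifolds, each obtained by gluing a handlebody to the whole boundary of the same 4-manifold $M$. Then $X$ and $X'$ are diffeomorphic.
\end{corollary}

\begin{proof}
The two gluing maps determine a diffeomorphism $\partial Y\to\partial M\to\partial Y'$. Extend it by Theorem \ref{thm:main}, and use the identity on $M$.
\end{proof}

If $M$ is the union of the handles of index at most two in a closed 4-manifold, then its complement is a handlebody, seen by turning the 3- and 4-handles upside down. If $M$ is a regular neighborhood of the three 3-dimensional handlebodies of a trisection \cite{GK}, then its complement consists of three 4-dimensional handlebodies. Corollary \ref{cor:fill} therefore shows that a Kirby diagram or a trisection diagram determines a closed 4-manifold up to diffeomorphism, whether or not it is orientable.

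\end{document}
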